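\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\Sph{{\mathbb S}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Nonexistence for a fully nonlinear Yamabe problem on Riemannian manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem, proposed by A.~Li and Y.Y.~Li, of finding a conformal metric with constant
$\sigma_k$-curvature and constant boundary mean curvature. For $k>n/2$, the problem without boundary is
solvable on every closed admissible manifold. We show that, whenever $k>n/2$ and $k\ge 3$, there is a compact
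$n$-manifold with positive definite Schouten tensor and minimal boundary on which the boundary problem has no
solution, for any value of the mean curvature. This persists under perturbations of the metric, and also for
solutions which are only $C^1$ at the boundary. For all $3\le k\le n$, we prove nonexistence on mean convex
domains in the round sphere. We also give a negative answer to a question of Dong, Li and Nguyen on the
Dirichlet problem.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth compact connected Riemannian manifold with boundary $\partial M\neq\emptyset$,
and $n\ge3$. We write
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{\mathrm R_g}{2(n-1)}\,g\Big)
\]
for the Schouten tensor, $\nu$ for the inward unit normal, $\Pi_g$ for the second fundamental form of
$\partial M$ and $h_g=\frac1{n-1}\tr\Pi_g$ for its mean curvature. The Euclidean unit ball has $h_g=1$.

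The fully nonlinear Yamabe problem on manifolds with boundary was proposed by Li and Li \cite{LL06}. Given
$c\in\RR$, it asks for a metric $\tilde g$ conformal to $g$ such that
\begin{equation}\label{P}
\left\{
\begin{aligned}
f(\lambda_{\tilde g}(A_{\tilde g}))&=1,\quad \lambda_{\tilde g}(A_{\tilde g})\in\Gamma &&\text{in } M,\\
h_{\tilde g}&=c &&\text{on }\partial M.
\end{aligned}
\right.
\end{equation}
Here $\lambda_{\tilde g}(A_{\tilde g})$ is the vector of eigenvalues of $A_{\tilde g}$ relative to $\tilde g$.
For $\tilde g=e^{-2u}g$, one has
\[
A_{\tilde g}=W[u]:=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g+A_g,\qquad
h_{\tilde g}=e^u(h_g+\partial_\nu u),
\]
so \eqref{P} is an oblique derivative problem for $u$.

We make the customary assumptions on $(f,\Gamma)$, which go back to \cite{CNS}. Let $\sigma_k$ be the $k$-th
elementary symmetric function and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\subset\RR^n$. The set $\Gamma$ is an
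open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$, and
$f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ is symmetric with
\begin{align}
&f>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma;\tag{f1}\label{f1}\\
&\partial_if>0\text{ in }\Gamma\text{ for }1\le i\le n;\tag{f2}\label{f2}\\
&f\text{ is concave};\tag{f3}\label{f3}\\
&f(s\lambda)=sf(\lambda)\text{ for }s>0.\tag{f4}\label{f4}
\end{align}
The main example is $(\sigma_k^{1/k},\Gamma_k)$. The quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$ on $\Gamma_k$
are also included. Our proofs do not use \eqref{f3}.

For $k=1$, \eqref{P} is the boundary Yamabe problem; see \cite{Escobar,HL,CRS}. For $k\ge2$, existence has been
studied under the hypothesis
\begin{equation}\label{hyp}
\lambda_g(A_g)\in\Gamma\ \text{ in }M,\qquad h_g\ge0\ \text{ on }\partial M.
\end{equation}
On closed manifolds, the first condition is sufficient when $\Gamma\subset\Gamma_k$ with $k>n/2$, by Gursky and
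Viaclovsky \cite{GV}; see also \cite{TW09,LN14}. Jin, Li and Li \cite{JLL} proved the corresponding result for
\eqref{P} with $c>0$, assuming that $\partial M$ is umbilic and that $g$ is locally conformally flat near it.
They also solved \eqref{P} with $c=0$, for every $\Gamma$, on locally conformally flat manifolds with umbilic
boundary. Further results for umbilic boundaries are in \cite{Chen,HS,LN14b}, and the associated Liouville
theorems are in \cite{LL06,CLL}.

Much less is known when the boundary is not umbilic. For $k=2$ and $c\ge0$, Chen and Wei \cite{CW} obtained
second derivative estimates on arbitrary boundaries. They deduced that \eqref{hyp} implies solvability when
$n=3,4$ and $\partial M$ has no umbilic point. Estimates under convexity conditions on the boundary can be found
in \cite{LTU,JT}. For $c<0$, second derivative estimates fail \cite{LN12,CW}. To our knowledge, it has remained
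open whether \eqref{hyp} implies solvability for $c\ge 0$ and general boundary; see the discussion in \cite{CW}.
This is in contrast with the Dirichlet problem for the same equation. There, by Guan \cite{Guan07} and Dong, Li
and Nguyen \cite{DLN}, a subsolution yields a smooth solution whatever the shape of $\partial M$.

We show that the answer is negative for every $k\ge3$. For $k>n/2$, it remains negative even if \eqref{hyp} is
strengthened to $A_g>0$ and $h_g=0$. Solutions need not be smooth up to the boundary \cite{LN12,DLN}, so we
work in a large class. We call a conformal metric $\tilde g=e^{-2u}g$ \emph{admissible} if
\[
u\in C^1(M)\cap C^2(M\setminus\partial M)\quad\text{and}\quad
\lambda_{\tilde g}(A_{\tilde g})\in\bar\Gamma\ \text{ in }M\setminus\partial M.
\]
For such a metric, we put $F_{\tilde g}=f(\lambda_{\tilde g}(A_{\tilde g}))$ on $M\setminus\partial M$.
Background metrics are always smooth.

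\begin{theorem}\label{thm}
Let $3\le k\le n$ and $k>n/2$. Suppose that $\Gamma\subset\Gamma_k$ and that $f$ satisfies
\eqref{f1}--\eqref{f4}. Let $M=\Sph^{n-2}\times\bar B^2$ and $\Lambda\ge1$. Then there is a smooth metric $g$ on
$M$ with
\[
A_g>0\ \text{ in }M,\qquad h_g=0\ \text{ on }\partial M,
\]
such that no admissible metric $\tilde g$ conformal to $g$ satisfies
\begin{equation}\label{pinch}
\sup F_{\tilde g}\le\Lambda\inf F_{\tilde g}\quad\text{and}\quad
\max_{\partial M}|h_{\tilde g}|\le\Lambda\min_{\partial M}|h_{\tilde g}|.
\end{equation}
In particular, \eqref{P} has no solution for any $c\in\RR$. The nonexistence statement holds for all metrics in
a $C^2$ neighbourhood of $g$.
\end{theorem}

Thus the theorem of Gursky and Viaclovsky does not extend to manifolds with minimal boundary, the existence
theorem of \cite{JLL} for $k>n/2$ fails for general boundaries, and the restriction to $k=2$ in the existence
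theorem of \cite{CW} cannot be dropped. Condition \eqref{pinch} also covers the degenerate problem
$F_{\tilde g}=0$, $h_{\tilde g}=c$. Metrics $C^\infty$-close to $g$ can be given minimal boundary by a small
conformal change, so the counterexamples fill an open set of conformal classes. Note that the equation
$F_{\tilde g}=1$ by itself is solvable on $(M,g)$ by \cite{DLN}, since large constants are subsolutions.

Let us explain the idea of the proof. A key point in \cite{CNS,DLN} is that the part of $W[u]$ tangent to
$\partial M$ has its eigenvalues in the projection of $\Gamma$ to $\RR^{n-1}$. This tangential part is
\begin{equation}\label{tang}
\nabla'^2u+d'u\otimes d'u-\tfrac12|d'u|^2g+A_g+s\,\Pi_g-\tfrac12s^2g,\qquad s=-\partial_\nu u,
\end{equation}
where primes denote derivatives on $\partial M$. When the boundary of $\tilde g$ is minimal, $s=h_g$, and we
obtain a differential constraint on $u|_{\partial M}$ alone. Its zeroth order term is
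\begin{equation}\label{B}
B_g:=\big(A_g+h_g\Pi_g-\tfrac12h_g^2\,g\big)\big|_{T\partial M}.
\end{equation}
For $k\ge3$, we construct a metric $g_0$ for which this constraint only allows constant boundary values. Near
$g_0$, the Neumann condition then nearly prescribes the Dirichlet data as well, and the problem becomes
overdetermined. We arrange in addition that $A_{g_0}$ is degenerate on a region joined to $\partial M$. This
forces a normalized solution to have almost vanishing curvature, and to be almost equal to its boundary value
on that region. The minimum principle then gives a contradiction. Theorem \ref{thm} is an immediate
consequence of the following statement.

\begin{proposition}\label{prop}
Let $n,k,f,\Gamma$ and $M$ be as in Theorem \ref{thm}. There is a smooth metric $g_0$ on $M$ with the following
properties.
\begin{enumerate}[(i)]
\item It is a $C^\infty$ limit of metrics, each conformal to a smooth metric with positive definite Schouten
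tensor and minimal boundary.
\item For each $\Lambda\ge1$, it has a $C^2$ neighbourhood in which no metric is conformal to an admissible
metric satisfying \eqref{pinch}.
\end{enumerate}
\end{proposition}

If the background boundary is only required to be mean convex, as in \eqref{hyp}, a simpler argument applies to
all $k\ge3$. Let $\Omega_r$ be the closed $r$-neighbourhood of a totally geodesic $\Sph^{n-2}$ in the round
sphere $\Sph^n$.

\begin{theorem}\label{thm2}
Let $n\ge3$. Suppose that $\Gamma\subset\Gamma_3$ and that $f$ satisfies \eqref{f1}--\eqref{f4}.
\begin{enumerate}[(i)]
\item If $0<r<\arcsin\frac1{n-1}$, then $\partial\Omega_r$ has positive constant mean curvature, but no
admissible conformal metric on $\Omega_r$ has $h_{\tilde g}\le0$.
\item Given $c>0$, if $r$ is small enough, then no admissible conformal metric on $\Omega_r$ has
$F_{\tilde g}\ge1$ and $h_{\tilde g}\le c$.
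\end{enumerate}
For each such $r$, the nonexistence persists under $C^2$-small perturbations of the metric.
\end{theorem}

Strict convexity of the boundary and trivial topology do not remove the obstruction.

\begin{example}\label{ex}
Let $n\ge5$ and let $\varepsilon>0$ be small. The ellipsoid
$\{(y,z)\in\RR^2\times\RR^{n-2}:\varepsilon^{-2}|y|^2+|z|^2\le1\}$ has a conformal metric with $A>0$ and $h>0$.
It has no conformal metric, $C^2$ up to the boundary, with $\lambda(A)\in\bar\Gamma_3$ and $h\le0$.
\end{example}

Our last result concerns the Dirichlet problem. Dong, Li and Nguyen \cite[Example 1.3]{DLN} found solutions on
round cylinders which are $C^1$ but not $C^2$ at the boundary. They asked whether every $C^1$ viscosity solution
can be uniformly approximated by $C^2$ solutions \cite[Question 1.5]{DLN}. With the data held fixed, the answer
is no, because on short cylinders there may be no $C^2$ solution at all.

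\begin{theorem}\label{thm3}
Let $2\le k\le n$. There are $\ell>0$ and $c\in\RR$ such that, on the round cylinder
$M=[-\ell,\ell]\times\Sph^{n-1}$, the problem
\begin{equation}\label{Dir}
\begin{cases}
\sigma_k(\lambda_g(W[u]))=\frac{n}{k2^k}\binom{n-1}{k-1}e^{-2ku},\quad\lambda_g(W[u])\in\Gamma_k
&\text{in }M\setminus\partial M,\\
u=c&\text{on }\partial M
\end{cases}
\end{equation}
has a solution in $C^1(M)\cap C^\infty(M\setminus\partial M)$, but has none in $C^2(M)$.
\end{theorem}

We do not settle the other question of \cite{DLN}, on $C^2$ bounds for $C^1$-bounded sets of smooth solutions.
The following also remains open. Our proof of Theorem \ref{thm} uses $k>n/2$ only to prevent concentration,
in Lemma \ref{harnack}.

\begin{question}
Let $3\le k\le n/2$. Is there a manifold with $\lambda_g(A_g)\in\Gamma_k$ and $h_g=0$ on which \eqref{P}, with
$f=\sigma_k^{1/k}$ and $c=0$, has no solution?
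\end{question}

Section \ref{S2} collects algebraic facts, an integral inequality on manifolds fibred by spheres, and a
criterion for making the boundary minimal. Proposition \ref{prop} is proved in Section \ref{S3}. Theorem
\ref{thm2} and Example \ref{ex} are treated in Section \ref{S4}, and Theorem \ref{thm3} in Section \ref{S5}.

\section{Notation and preliminary results}\label{S2}

\subsection{Algebraic inequalities}

Let $k\ge2$. It is well known that deleting one entry from a vector in $\Gamma_k\subset\RR^n$ gives a vector in
$\Gamma_{k-1}\subset\RR^{n-1}$. By Cauchy's interlacing theorem, it follows that
\begin{equation}\label{restr}
\lambda(S)\in\Gamma_k\ \Longrightarrow\ \lambda(S|_E)\in\Gamma_{k-1}
\end{equation}
for every symmetric form $S$ on $\RR^n$ and every hyperplane $E$. The same holds for the closed cones. We write
$\tr_VS$ for the trace of $S$ on a subspace $V$.

\begin{lemma}\label{alg}
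Suppose $\Gamma\subset\Gamma_3$. Let $\lambda(S)\in\bar\Gamma$ and $\dim V=n-2$.
\begin{enumerate}[(i)]
\item $\tr_VS\ge0$, and the inequality is strict if $\lambda(S)\in\Gamma$.
\item For each $\varepsilon>0$, there is $C_\varepsilon>0$ depending only on $\varepsilon$ and $(f,\Gamma)$ such
that $f(\lambda(S))\le\varepsilon\tr S+C_\varepsilon\tr_VS$.
\item If $\Gamma\subset\Gamma_k$ with $k>n/2$, there is $p=p(n,k)>n$ such that $(p-2)S(X,X)+\tr S\ge0$ for all
unit vectors $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{restr} twice.

(ii) We may fix $V$. Since $\bar\Gamma\subset\bar\Gamma_2$, we have $|S|\le\tr S$. By homogeneity, it suffices to
consider the compact set $\{\lambda(S)\in\bar\Gamma,\ \tr S=1\}$. Its compact subset $\{f\ge\varepsilon\}$
consists of forms with $\lambda(S)\in\Gamma$. By (i), $\tr_VS$ has a positive lower bound on this subset, and the
claim follows.

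(iii) This is known \cite{TW99,GVW}, and we recall the proof. Since $n-1>n/2$, we may assume $2\le k<n$. Let $b$
be the mean of the eigenvalues other than $\lambda_i$. Then $b\ge0$ and $(\lambda_i,b,\dots,b)\in\bar\Gamma_k$,
by convexity and symmetry. Hence $k\lambda_i+(n-k)b\ge0$. This is the assertion with
$p=2+\frac{n(k-1)}{n-k}$, and $p>n$ because $2k>n$.
\end{proof}

\subsection{An inequality on the fibres}\label{S22}

It is convenient to write $\tilde g=w^{-2}g$, with $w=e^u$. Then
$\lambda_{\tilde g}(A_{\tilde g})=\lambda_g(S_g[w])$, where
\begin{equation}\label{S}
S_g[w]:=w\nabla^2w-\tfrac12|\nabla w|^2g+w^2A_g,\qquad\text{and}\qquad h_{\tilde g}=h_gw+\partial_\nu w.
\end{equation}

Let $(D,g_D)$ be a closed disc with Gauss curvature $K$ and boundary geodesic curvature $\kappa$. Let
$P=\Sph^{n-2}$ and $M=P\times D$. Functions on $D$ are identified with their pull-backs to $M$. By a \emph{model
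metric} we mean a metric $g_0$ on $M$ of one of the following two kinds.
\begin{enumerate}[(a)]
\item A product $g_P+g_D$, where $g_P$ has constant curvature $b>0$. (For $n=3$, $P$ is a circle and $b$ plays
no role.)
\item For $n=3$, a metric $(d\varphi+\omega\mathcal A)^2+g_D$. Here $\varphi\in\RR/2\pi\mathbb Z$, $\omega>0$ is a
constant, and $\mathcal A$ is a $1$-form on $D$ such that $d\mathcal A$ is the area form.
\end{enumerate}
In both cases $M\to D$ is a Riemannian submersion with totally geodesic fibres $P_x=P\times\{x\}$. The standard
curvature formulas \cite[Chapter 9]{Besse} show that $A_{g_0}$ has the eigenvalue $\alpha$ on the vertical space
and the eigenvalue $\beta$ on the horizontal space, where
\begin{equation}\label{ab}
\begin{aligned}
&\text{(a)}\quad \alpha=\frac{n(n-3)b-2K}{2(n-1)(n-2)},&&\beta=\frac{2K-(n-3)b}{2(n-1)};\\
&\text{(b)}\quad \alpha=\frac58\omega^2-\frac K2,&&\beta=\frac K2-\frac38\omega^2.
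\end{aligned}
\end{equation}
Let $e$ be the horizontal unit vector field tangent to $\partial M$. In case (a), $\Pi_{g_0}$ has the single
non-zero entry $\Pi(e,e)=\kappa$. In case (b), with $T=\partial_\varphi$ and a suitable orientation of $e$, we
have $\Pi(T,T)=0$, $\Pi(T,e)=\omega/2$ and $\Pi(e,e)=\kappa$. In both cases
\[
H:=h_{g_0}=\frac{\kappa}{n-1}.
\]

For a function $\phi$ on $M$, let $\av{\phi}(x)$ be its average over $P_x$ with respect to $g_0$. Horizontal
transport is an isometry between fibres. Hence the derivative of $\av\phi$ along a vector on $D$ is the average
of the derivative of $\phi$ along the horizontal lift. For any metric $g$, we write $\tr_P$ for the $g$-trace on
the tangent space of the fibre.

Tracing the Schouten tensor along a minimal submanifold is a device used for the negative cone in \cite{LNX}. We
use it as follows.

\begin{lemma}\label{fibre}
Suppose $\Gamma\subset\Gamma_3$, and let $g_0$ be a model metric. There are $\eta_0,C_0>0$, depending only on
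$g_0$, with the following property. If $\eta:=\|g-g_0\|_{C^2}\le\eta_0$ and $w^{-2}g$ is admissible, then
\begin{equation}\label{F1}
\av{|dw|_{g_0}^2}+\frac2{n-2}\av{\tr_PS_g[w]}\le(2\alpha+C_0\eta)\av{w^2}\quad\text{in }D\setminus\partial D.
\end{equation}
Consequently, the function $\varrho=\av{w^2}^{1/2}$ satisfies
\begin{equation}\label{F2}
|d\varrho|^2\le\av{|dw|_{g_0}^2}\le(2\alpha+C_0\eta)\varrho^2\quad\text{in all of }D.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in D\setminus\partial D$, and let $\vec H$ be the trace of the second fundamental form of $P_x$ in
$(M,g)$. Then $\tr_P\nabla^2w=\Delta_{P_x}w-g(\vec H,\nabla w)$. Integrating by parts on $P_x$, with the measure
induced by $g$, we get
\[
\int_{P_x}\tr_PS_g[w]\le\int_{P_x}\Big(-w\,g(\vec H,\nabla w)-\frac{n-2}2|\nabla w|_g^2+w^2\tr_PA_g\Big).
\]
We have $|\vec H|\le C\eta$ and $|\tr_PA_g-(n-2)\alpha|\le C\eta$. Also $\tr_PS_g[w]\ge0$, by Lemma \ref{alg}(i).
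Norms and measures for $g$ and $g_0$ agree up to factors $1+O(\eta)$. Hence \eqref{F1} follows from
$2w|\nabla w|\le w^2+|\nabla w|^2$.

The second inequality in \eqref{F2} follows from \eqref{F1}, and extends to $\partial D$ because $w\in C^1(M)$.
The first is the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{curv}
Suppose $\Gamma\subset\Gamma_3$. Let $g$ be any metric on $P\times D$ and let $\tilde g=w^{-2}g$ be admissible.
For $0\le\chi\in C_c^\infty(D\setminus\partial D)$ and $\varepsilon>0$,
\[
\inf F_{\tilde g}\int_M\chi\le\varepsilon\int_Mw^2\big(\tfrac12|\Delta_g\chi|+\chi\,|\tr A_g|\big)
+C_\varepsilon\int_M\chi\tr_PS_g[w],
\]
where the integrals are taken with respect to $g$.
\end{lemma}

\begin{proof}
Multiply the inequality in Lemma \ref{alg}(ii) by $\chi$ and integrate. Then use
$\tr S_g[w]\le\frac12\Delta_g(w^2)+w^2\tr A_g$ and integrate by parts.
\end{proof}

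\subsection{Making the boundary minimal}

Recall the tensor $B_g$ defined in \eqref{B}.

\begin{lemma}\label{bend}
Suppose that $A_g>0$ in $M$, and that $h_g\ge0$ and $B_g>0$ on $\partial M$. Then $g$ is conformal to a smooth
metric with positive definite Schouten tensor and minimal boundary.
\end{lemma}

\begin{proof}
Let $\rho$ be the distance to $\partial M$. Extend $h=h_g$ to a collar so that it is constant along normal
geodesics, and extend $\Pi=\Pi_g$ to $TM|_{\partial M}$ by $\Pi(\nu,\cdot)=0$. At a boundary point, put
\[
E(s)=A_g+s\,\Pi-\tfrac12s^2g,\qquad 0\le s\le h.
\]
This form is concave in $s$. Its tangential part is positive definite at $s=0$ and at $s=h$, and hence for all
$s$ in between. Moreover $E(s)>0$ for small $s$. By compactness, there are $N,c_1>0$ such that
\begin{equation}\label{E}
E(s)+Ns\,d\rho\otimes d\rho\ge c_1g\quad\text{on }\partial M,\text{ for }0\le s\le h.
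\end{equation}

Let $\xi(x)=\int_x^1e^{-y/(1-y)}\,dy$ for $0\le x<1$, and $\xi(x)=0$ for $x\ge1$. Then $\xi$ is smooth,
$\xi'(0)=-1$, $-1\le\xi'\le0$ and $\xi''\ge|\xi'|$. For small $\eta>0$, set
\[
u=\eta\,h\,\xi(\rho/\eta),\qquad s=-h\,\xi'(\rho/\eta)\in[0,h].
\]
Then $\partial_\nu u=-h$, so $e^{-2u}g$ has minimal boundary. Outside $\{\rho<\eta\}$, we have $W[u]=A_g>0$.
In $\{\rho<\eta\}$, we identify tangent spaces by parallel transport along normal geodesics, so that
$\nabla^2\rho=-\Pi+O(\eta)$. Then $du=-s\,d\rho+O(\eta)$, and
\[
\nabla^2u=\eta^{-1}h\xi''\,d\rho\otimes d\rho+\xi'(dh\otimes d\rho+d\rho\otimes dh)+s\,\Pi+O(\eta).
\]
Since $h$ is smooth and non-negative on the closed manifold $\partial M$, we have $|dh|^2\le Ch$. Therefore
\[
\xi'(dh\otimes d\rho+d\rho\otimes dh)\ge-\frac s{2\eta}\,d\rho\otimes d\rho-C\eta\,g.
\]
As $h\xi''\ge s$, we obtain $W[u]\ge E(s)+\frac s{2\eta}d\rho\otimes d\rho-C\eta g$. By \eqref{E}, this is
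positive definite for small $\eta$.
\end{proof}

\section{Nonexistence on manifolds with minimal boundary}\label{S3}

In this section, $n,k,f$ and $\Gamma$ are as in Theorem \ref{thm}. We use model metrics of kind (a) when $n\ge4$
and of kind (b) when $n=3$, with
\begin{equation}\label{par}
b=\frac2{n(n-3)}+\delta,\qquad \omega^2=\frac45+\delta,\qquad \delta\ge0.
\end{equation}
For $\delta=0$, \eqref{ab} shows that in both cases
\begin{equation}\label{a0}
\alpha=\frac{1-K}{(n-1)(n-2)},\qquad\text{and}\qquad\beta>0\ \text{ if $K$ is close to }1.
\end{equation}
We take $D=\{r\le\pi/2\}$ in polar coordinates $(r,\theta)$, with
\[
g_D=dr^2+J(r,\theta)^2d\theta^2,\qquad \mathcal A=\Big(\int_0^rJ\Big)d\theta,
\]
where $J=\sin r$ for $r\le\pi/4$. Let $g_*$ be the model metric with $J\equiv\sin r$ and $\delta=0$. It has
$\alpha\equiv0$ and $H\equiv0$.

\subsection{A Harnack estimate}

For $k>n/2$, H\"older estimates for admissible functions are classical \cite{TW99,GV,TW09}. We need a version
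which holds up to the boundary, together with a lower bound. Let $p>n$ be as in Lemma \ref{alg}(iii).

\begin{lemma}\label{harnack}
There are a $C^2$-open neighbourhood $\mathcal V$ of $g_*$ and a constant $C$ with the following property. If
$g\in\mathcal V$, $\tilde g=w^{-2}g$ is admissible, $\max_Mw=1$ and $h_{\tilde g}\ge-\frac18$, then
\[
w\ge\tfrac12\quad\text{and}\quad\|w\|_{W^{1,p}(M)}\le C.
\]
\end{lemma}

\begin{proof}
Fix $v\in C^\infty(M)$ with $|v|\le\frac1{10}$ and $\partial_\nu v=-1$ with respect to $g_*$. Put
$\hat g=e^{-2v}g$ and $z=e^{-v}w$, so that $\tilde g=z^{-2}\hat g$ and $z\le2$. If $g$ is close to $g_*$, then
$h_{\hat g}\le-\frac12$. In the next computation, all operations refer to $\hat g$. By \eqref{S},
\begin{equation}\label{zn}
\partial_\nu z=h_{\tilde g}-h_{\hat g}z\ge0\quad\text{on }\partial M\cap\{z\ge\tfrac14\}.
\end{equation}
We apply Lemma \ref{alg}(iii) to $S_{\hat g}[z]$, with $X=\nabla z/|\nabla z|$ where $\nabla z\ne0$. This gives
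\[
\operatorname{div}(|\nabla z|^{p-2}\nabla z)\ge-C|\nabla z|^{p-2}\quad\text{in }M\setminus\partial M.
\]
Multiply by $\zeta=(z-\frac14)_+$, integrate by parts on $\{r<\frac\pi2-\varepsilon\}$, and let
$\varepsilon\to0$. By \eqref{zn}, the boundary term has a favourable sign. We obtain
\[
\int_M|\nabla\zeta|^p\le C\int_M|\nabla\zeta|^{p-2},
\]
and so $\|\nabla\zeta\|_{L^p}\le C$. Since $e^v/4<\frac12$, the function
\[
\bar w:=\max\{w,\tfrac12\}=\max\{e^v(\zeta+\tfrac14),\tfrac12\}
\]
is bounded in $W^{1,p}(M)$, and hence in $C^{0,1-n/p}(M)$.

Now apply \eqref{F2} with the model metric $g_*$. It gives $\|d\bar w\|_{L^2}^2\le C\|g-g_*\|_{C^2}$. Since
$\max\bar w=1$, the Arzel\`a--Ascoli theorem shows that $\bar w$ is uniformly close to $1$ if $g$ is close enough
to $g_*$. In that case $w=\bar w$.
\end{proof}

\subsection{Construction of the metric}

For the model metrics above, the tensor $B$ of \eqref{B} equals $\alpha-\frac12H^2$ times the metric on the
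vertical space, and
\[
B(e,e)=\beta+(n-\tfrac32)H^2.
\]
The mixed terms vanish when $n\ge4$, while $B(T,e)=\frac12\omega H$ when $n=3$. Suppose $\beta>0$, and define on
$\partial D$
\[
\mu:=\alpha-\tfrac12H^2\quad(n\ge4),\qquad
\mu:=\alpha-\tfrac12H^2-\frac{\omega^2H^2}{4\beta+6H^2}\quad(n=3).
\]
Then $B$ is positive definite if $\mu>0$, and is semi-definite and singular if $\mu=0$. When $\delta=0$,
\eqref{a0} shows that the equation $\mu=0$ has the form
\begin{equation}\label{crit}
1-K=\kappa^2\,Q(K,\kappa),
\end{equation}
where $Q$ is a smooth positive function near $(K,\kappa)=(1,0)$.

Choose smooth functions $\chi_1,\chi_2$ on $[0,\frac\pi2]$ which vanish on $[0,\frac\pi4]$, are positive on
$(\frac\pi4,\frac\pi2)$, and satisfy $\chi_1(\frac\pi2)=0$ and $\chi_2(\frac\pi2)=1$. Let
\[
a_i(r)=\int_0^r\sin(r-s)\chi_i(s)\,ds.
\]
Then $a_i''+a_i=\chi_i$ and $a_i'(\frac\pi2)>0$. Consider
\[
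J=\sin r+\tau\,a_1(r)+\sigma\,a_2(r),
\]
where $\tau$ and $\sigma$ are small and may depend on $\theta$. Since $K=-J_{rr}/J$ and $\kappa=J_r/J$, we have
\[
1-K=\frac{\tau\chi_1+\sigma\chi_2}{J}\ \text{ in }D,\qquad
1-K=\frac\sigma J,\quad\kappa=\frac{\tau a_1'+\sigma a_2'}{J}\ \text{ on }\partial D.
\]
By the implicit function theorem, \eqref{crit} has a smooth solution $\sigma=\sigma(\tau)=O(\tau^2)$ for small
$\tau$. For small $\tau>0$, we have $\kappa>0$, and then $\sigma(\tau)>0$ by \eqref{crit}. We now set
\[
\tau=t(1-\cos\theta),\qquad\sigma=\sigma(\tau),
\]
where $t>0$ is a small constant. Let $g^\delta$ be the resulting model metric with the parameters \eqref{par},
and let $g_0:=g^0$. As $t\to0$, $g_0\to g_*$ in $C^\infty$. We fix $t$ so small that $g_0$ has the following
properties.
\begin{enumerate}[(G1)]
\item $g_0\in\mathcal V$ and $\beta>0$.
\item $\alpha\ge0$, and its zero set is $Z:=\{r\le\frac\pi4\}\cup\{\theta=0\}$.
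\item $H$ vanishes at the point $x_1=(\frac\pi2,0)$ of $Z\cap\partial D$, and $H>0$ on
$\partial D\setminus\{x_1\}$.
\item $\mu=0$ on $\partial D$, and $\partial_\delta\mu|_{\delta=0}>0$ there.
\end{enumerate}
The second part of (G4) follows from \eqref{ab}. Indeed, $\partial_\delta\alpha$ is a positive constant, and for
$n=3$ the remaining contribution to $\partial_\delta\mu$ is $O(H^2)=O(t^2)$.

\begin{proof}[Proof of Proposition \ref{prop}(i)]
For small $\delta>0$, the metric $g^\delta$ has $\alpha>0$, $\beta>0$, $\mu>0$ and mean curvature $H\ge0$. So
Lemma \ref{bend} applies to it. Finally, $g^\delta\to g_0$ in $C^\infty$ as $\delta\to0$.
\end{proof}

\subsection{Nonexistence near the critical metric}

\begin{proof}[Proof of Proposition \ref{prop}(ii)]
Suppose the assertion is false for some $\Lambda$. Then there are metrics $g_j\to g_0$ in $C^2$ and admissible
metrics $\tilde g_j=w_j^{-2}g_j$ satisfying \eqref{pinch}. Since \eqref{pinch} is invariant under scaling, we may
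assume $\max_Mw_j=1$. Write
\[
S_j=S_{g_j}[w_j],\qquad F_j=F_{\tilde g_j},\qquad h_j=h_{\tilde g_j}=h_{g_j}w_j+\partial_{\nu_j}w_j,
\]
where $\nu_j$ is the inward unit normal of $g_j$. Below, $\nu$, $\alpha$, $H$, $B$ and unlabelled norms refer to
$g_0$, and $o(1)$ denotes quantities which tend to zero uniformly. By \eqref{F2},
\begin{equation}\label{Fj}
\av{|dw_j|^2}\le(2\alpha+o(1))\av{w_j^2}\quad\text{in }D.
\end{equation}

\medskip
\noindent\emph{Step 1: $h_j\to0$ and $F_j\to0$ uniformly.}
At $x_1$ we have $\alpha=H=0$. So \eqref{Fj} gives $\av{h_j^2}(x_1)\to0$. Thus $\min|h_j|\to0$, and
$\max|h_j|\to0$ by \eqref{pinch}.

Next, fix $\chi\ge0$, $\chi\not\equiv0$, with compact support in $\{r<\frac\pi4\}$. Since $\alpha=0$ there,
\eqref{F1} gives $\int_M\chi\tr_PS_j\to0$. By Lemma \ref{curv},
\[
\limsup_{j\to\infty}\ \inf F_j\le C\varepsilon\quad\text{for every }\varepsilon>0,
\]
with $C$ independent of $\varepsilon$. Hence $\inf F_j\to0$, and $\sup F_j\to0$ by \eqref{pinch}.

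By (G1) and Step 1, Lemma \ref{harnack} applies for large $j$. So $\frac12\le w_j\le1$, and along a subsequence
$w_j$ converges uniformly to a continuous function $w\ge\frac12$.

\medskip
\noindent\emph{Step 2: $w$ is constant on $\partial M$.}
Since $\partial M$ is connected, it suffices to prove that
\begin{equation}\label{bconst}
\int_{\partial M}|d'w_j|^2\to0.
\end{equation}
By Step 1,
\begin{equation}\label{Nj}
\partial_{\nu_j}w_j=-Hw_j+o(1)\quad\text{on }\partial M.
\end{equation}

Suppose first that $n\ge4$. We have $\nu_j=\nu+o(1)$, and $\av{|dw_j|^2}$ is bounded by \eqref{Fj}. Hence
$\av{(\partial_\nu w_j)^2}=H^2\av{w_j^2}+o(1)$ on $\partial D$. By (G4), $2\alpha=H^2$ on $\partial D$. Subtracting
from \eqref{Fj}, we find $\av{|d'w_j|^2}=o(1)$, which gives \eqref{bconst}.

Suppose now that $n=3$. Then $\Gamma=\Gamma_3$, so $S_j\ge0$. We restrict this inequality to the tori
$\{r=\frac\pi2-\varepsilon\}$ and let $\varepsilon\to0$, with $j$ fixed. Since $w_j\in C^1(M)$, for every smooth
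vector field $X$ on $\partial M$ we obtain, in the sense of distributions on $\partial M$,
\[
\nabla_{g_j}'^2w_j(X,X)\ge\Pi_{g_j}(X,X)\,\partial_{\nu_j}w_j
+\frac{|dw_j|_{g_j}^2}{2w_j}\,|X|_{g_j}^2-w_jA_{g_j}(X,X).
\]
We insert \eqref{Nj} and use $\frac12\le w_j\le1$. The Hessians on $\partial M$ for $g_j$ and $g_0$ differ by
$o(1)|d'w_j|$. Thus, for each fixed $X$ with $|X|\ge1$ and for large $j$,
\begin{equation}\label{H3}
\nabla'^2w_j(X,X)\ge\tfrac14|d'w_j|^2-w_jB(X,X)-o(1).
\end{equation}
The metric induced by $g_0$ on $\partial M$ is flat, and the frame $T,e$ is parallel. Put
\[
\gamma=\frac{B(T,e)}{B(e,e)},\qquad V=T-\gamma e.
\]
Then $B(V,V)=\mu=0$. By (G3), $\gamma$ is a smooth function on $\partial D$ which vanishes only at $x_1$. Let
$m_j=\av{w_j}$ and $m=\av w$, regarded as functions of arclength on $\partial D$. The fibre averages of $TTw_j$
and $Tew_j$ vanish, and that of $eew_j$ is $m_j''$. Averaging \eqref{H3} with $X=e$ and with $X=V$, we get
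\begin{equation}\label{mj}
m_j''\ge-C,\qquad\gamma^2m_j''\ge\tfrac14\av{|d'w_j|^2}-o(1).
\end{equation}
In the limit, $m''$ is a measure with $m''\ge-C$, and $m''\ge0$ on $\partial D\setminus\{x_1\}$. The first
inequality excludes a negative atom at $x_1$. So $m''$ is a non-negative measure on the circle $\partial D$. Its
total mass is zero, and hence $m$ is constant. Integrating the second inequality in \eqref{mj} now gives
\[
\frac14\int_{\partial D}\av{|d'w_j|^2}\le\int_{\partial D}(\gamma^2)''m_j+o(1)\longrightarrow
\int_{\partial D}(\gamma^2)''m=0.
\]
This proves \eqref{bconst}. We denote the value of $w$ on $\partial M$ by $a$.

\medskip
\noindent\emph{Step 3: $w=a$ on $P\times Z$.}
By \eqref{Fj}, $\av{|dw_j|^2}\to0$ uniformly on $Z$. Hence $w$ is constant on each fibre over $Z$. By \eqref{F2},
the differential of $\av{w_j^2}^{1/2}$ also tends to zero uniformly on $Z$. Every point of $Z$ is joined to $x_1$
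by a piecewise smooth path in $Z$. Since $P_{x_1}\subset\partial M$, the claim follows.

\medskip
\noindent\emph{Step 4: the minimum principle.}
Pick $x_2\in\partial D\setminus\{x_1\}$. Choose $0\le\chi\in C^\infty(D)$ with $\chi(x_2)=1$ and with support
disjoint from $Z$. By (G1)--(G3), we have $A_{g_0}>0$ over $D\setminus Z$ and $H>0$ on $\partial D\setminus Z$.
So for a small constant $\varepsilon>0$, the function $\phi=1+\varepsilon\chi$ satisfies
\begin{equation}\label{phi}
S_{g_0}[\phi]>0\ \text{ over }D\setminus Z,\qquad H\phi+\partial_\nu\phi>0\ \text{ over }\partial D\setminus Z.
\end{equation}
Let $\vartheta_j=\min_Mw_j/\phi$, attained at $y_j$. Along a subsequence, $y_j\to y$ and
$\vartheta_j\to\vartheta=w(y)/\phi(y)=\min_Mw/\phi$. Evaluating $w/\phi$ over $x_2$ and using Step 2, we see that
\[
0<\vartheta\le\frac a{1+\varepsilon}<a.
\]
By Step 3, $w/\phi=a$ on $P\times Z$. Therefore $y\notin P\times Z$, and \eqref{phi} applies at $y$.

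Suppose $y_j\in M\setminus\partial M$ for infinitely many $j$. At $y_j$, the function $\vartheta_j\phi$ touches
$w_j$ from below. So for large $j$ in this subsequence,
\[
S_j\ge\vartheta_j^2S_{g_j}[\phi]\ge c_1g_j\quad\text{at }y_j,
\]
with $c_1>0$ independent of $j$. By \eqref{f2} and \eqref{f4}, $F_j(y_j)\ge c_1f(1,\dots,1)$. This contradicts
Step 1.

Otherwise, $y_j\in\partial M$ for all large $j$. Then
$\partial_{\nu_j}w_j\ge\vartheta_j\partial_{\nu_j}\phi$ at $y_j$, and so
\[
h_j(y_j)\ge\vartheta_j\big(h_{g_j}\phi+\partial_{\nu_j}\phi\big)(y_j)\longrightarrow
\vartheta\,(H\phi+\partial_\nu\phi)(y)>0.
\]
This also contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\mathcal U$ be a $C^2$-open neighbourhood of $g_0$ given by Proposition \ref{prop}(ii). By Proposition
\ref{prop}(i), there are $g'\in\mathcal U$ and $u\in C^\infty(M)$ such that $g=e^{-2u}g'$ has $A_g>0$ and
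$h_g=0$. The nonexistence statement depends only on the conformal class. It therefore holds on
$e^{-2u}\mathcal U$, which is a $C^2$ neighbourhood of $g$.
\end{proof}

\section{Nonexistence on mean convex domains}\label{S4}

\begin{proof}[Proof of Theorem \ref{thm2}]
On $\Omega_r$, the round metric is
\[
ds^2+\sin^2s\,d\theta^2+\cos^2s\,g_{\Sph^{n-2}},\qquad0\le s\le r.
\]
Its boundary mean curvature is $\frac1{n-1}(\cot r-(n-2)\tan r)$. This is positive when $\sin^2r<\frac1{n-1}$,
and in particular under the assumption in (i). Dividing the metric by $\cos^2s$ gives a model metric $g_0$ of
kind (a), with $b=1$ and with $D$ a hyperbolic disc of radius $R$, where $\sinh R=\tan r$. For this metric,
\[
\alpha=\frac12,\qquad\beta=-\frac12,\qquad H=\frac1{(n-1)\sin r}.
\]

Let $\eta=\|g-g_0\|_{C^2}$ be small, depending on $r$. Suppose that $\tilde g=w^{-2}g$ is admissible and that
$h_{\tilde g}\le c$, where $c\ge0$. By \eqref{S}, $h_gw\le c+|\partial_\nu w|$ on $\partial M$. We take $L^2$
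averages over the fibres and use \eqref{F2}, to get
\begin{equation}\label{tube}
\big(H-1-C(r)\eta\big)\varrho\le c\quad\text{on }\partial D.
\end{equation}
If $c=0$ and $H>1$, this is impossible for small $\eta$. This proves (i).

For (ii), let $r$ be small and suppose in addition that $F_{\tilde g}\ge1$. The constants $C$ below depend only
on $n$, provided $\eta$ is small depending on $r$. By \eqref{tube}, $\varrho\le Ccr$ on $\partial D$. By
\eqref{F2}, $|d\log\varrho|\le2$. Hence $\varrho\le Ccr$ in $D$, and \eqref{F1} gives
$\av{\tr_PS_g[w]}\le Cc^2r^2$. Choose a cut-off function $\chi\in C_c^\infty(D\setminus\partial D)$ with
$0\le\chi\le1$, with $\chi=1$ on the concentric disc of radius $R/2$, and with $|\Delta_g\chi|\le Cr^{-2}$. We
apply Lemma \ref{curv} and divide by the volume of $M$. This yields
\[
1\le Cc^2(\varepsilon+C_\varepsilon r^2).
\]
Choosing first $\varepsilon$ and then $r$ small, we reach a contradiction.
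\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
Let $g$ be the Euclidean metric on the ellipsoid $M$. For small $\delta>0$, the metric $(1+\delta|x|^2)^{-2}g$ has
positive constant curvature and positive boundary mean curvature. This proves the first assertion.

The form $\Pi_g$ is a positive multiple of the restriction of
$\mathrm{diag}(1,1,\varepsilon^2,\dots,\varepsilon^2)$ to the tangent hyperplane. By interlacing, the principal
curvatures are proportional to $(1,t,\varepsilon^2,\dots,\varepsilon^2)$, with $\varepsilon^2\le t\le1$. Hence
$|\Pi_g|^2\ge(\frac12-O(\varepsilon^2))(\tr\Pi_g)^2$. Since $\frac{n+2}{4(n-1)}<\frac12$ for $n\ge5$, it follows
that for small $\varepsilon$,
\begin{equation}\label{ell}
2\sigma_2\big(\lambda(\Pi_g-\tfrac12h_g\,g)\big)=\frac{n+2}{4(n-1)}(\tr\Pi_g)^2-|\Pi_g|^2<0
\quad\text{on }\partial M.
\end{equation}

Suppose that $u\in C^2(M)$, that $\lambda(W[u])\in\bar\Gamma_3$, and that $e^{-2u}g$ has non-positive mean
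curvature. Then $s=-\partial_\nu u\ge h_g>0$. At a maximum point of $u|_{\partial M}$, \eqref{tang} gives
\[
W[u]\big|_{T\partial M}\le s\,\Pi_g-\tfrac12s^2g\le s\big(\Pi_g-\tfrac12h_g\,g\big).
\]
By \eqref{restr}, the eigenvalues of the left-hand side lie in $\bar\Gamma_2$. So do those of the right-hand
side, which contradicts \eqref{ell}.
\end{proof}

\section{Nonexistence of smooth solutions to the Dirichlet problem}\label{S5}

\begin{proof}[Proof of Theorem \ref{thm3}]
The singular solution is that of \cite[Example 1.3]{DLN}. We recall its construction in the form we need. For
$u=u(t)$, put $y=1-\dot u^2$ and $a=\frac{n-2k}{2k}$. Then
\[
W[u]=(\ddot u-\tfrac12y)\,dt^2+\tfrac12y\,g_{\Sph^{n-1}},
\]
and the equation in \eqref{Dir} becomes
\begin{equation}\label{ode}
y^{k-1}(\ddot u+ay)=\frac n{2k}e^{-2ku}.
\end{equation}
Choose $d$ so negative that
\[
L:=\frac n{2k}e^{-2k(d+1)}-|a|>48k+|a|.
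\]
Let $u$ be the even solution of \eqref{ode} with $u(0)=d$, on the maximal interval $(-\ell,\ell)$ on which
$y>0$. For $|t|<\min\{\ell,1\}$ we have $u\le d+1$, and hence $\ddot u\ge L$. It follows that $\ell\le1/L$ and
that $u$ extends to a $C^1$ function on $[-\ell,\ell]$ with $\dot u(\pm\ell)=\pm1$. Moreover,
$d\le u\le d+\ell$, and $W[u]>0$ in the interior. Thus $u$ solves \eqref{Dir} with $c=u(\ell)$.

Suppose that $v\in C^2(M)$ also solves \eqref{Dir}. By continuity, $\lambda(W[v])\in\Gamma_k$ up to the boundary.
By \eqref{restr}, $W[v]$ has positive trace on the tangent spaces of the spheres $\{t=\mathrm{const}\}$. We draw
two conclusions from this.

First, on $\partial M$ this trace equals $\frac{n-1}2(1-(\partial_tv)^2)$. So $|\partial_tv|<1$ on $\partial M$,
and hence $v>u$ at interior points near $\partial M$.

Second, neither of the functions $v\pm2t$ has an interior maximum, since the trace would be negative at such a
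point. So $v\pm2t\le c+2\ell$, and therefore $v\le c+2\ell\le u+3\ell$.

For $s\ge0$, define
\[
u_s(t)=d+(1+s)\big(u(t')-d\big)+2\ell s,\qquad t'=\frac t{1+s}.
\]
Then $u_0=u$, and $\partial_su_s=u(t')-d-t'\dot u(t')+2\ell\ge\ell$. Hence $u_s\ge u+\ell s$. By the two
conclusions above, the least $s\ge0$ for which $v\le u_s$ lies in $(0,3]$. For this $s$, we have $u_s>c$ on
$\partial M$, so $u_s$ touches $v$ from above at an interior point. At that point $W[u_s]\ge W[v]$. With
$\ddot u$ and $y$ evaluated at $t'$, the equation for $v$ and \eqref{ode} give
\[
y^{k-1}\Big(\frac{\ddot u}{1+s}+ay\Big)\ge\frac n{2k}e^{-2ku_s(t)}
=e^{-2k(u_s(t)-u(t'))}\,y^{k-1}(\ddot u+ay).
\]
Since $u_s(t)-u(t')=s(u(t')-d)+2\ell s\le3\ell s$, we deduce that
\[
\frac s{1+s}\,\ddot u\le6k\ell s\,(\ddot u+|a|).
\]
Using $s\le3$, $\ell\le1/L$ and $\ddot u\ge L>|a|$, we arrive at $L\le48k$. This contradicts the choice of $d$.
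\end{proof}

\end{document}
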